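\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\OSp}{\operatorname{OSp}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Y}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Super McShane identity for complex representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A McShane identity is proved for representations of punctured surface groups of any genus into the complex supergroup $\OSp(1|2)$, under the hypothesis that the traces of simple closed curves tend to infinity. Accidental cusps are allowed. In their presence the super series can fail to converge absolutely, but it still has the correct sum when ordered by length. The hypothesis is necessary unless the accidental cusps separate the surface.
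\end{abstract}

\maketitle

\section*{Introduction}

The lengths of the simple closed geodesics on a hyperbolic once-punctured torus satisfy
\[
\frac12=\sum_\gamma\frac1{e^{\ell_\gamma}+1},
\]
as Greg McShane discovered \cite{Mthesis}. He later treated all cusped surfaces \cite{McS}, and Maryam Mirzakhani treated bordered ones \cite{Mir}. The summands make sense for representations into $\SL_2(\C)$, and Brian Bowditch \cite{Bow} proved the identity for those satisfying his Q-conditions. Its exact range for the torus was found by Akiyoshi, Miyachi and Sakuma \cite{AMS1} and by Tan, Wong and Zhang \cite{TWZ1}. It holds precisely when the traces of simple closed curves tend to infinity, and the convergence is then absolute, even if some of these curves are parabolic. In higher genus the identity holds for quasi-Fuchsian groups \cite{AMS2}, and the problem of finding necessary and sufficient conditions is raised in \cite{TWZ2}.\medskip

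Super Teichm\"uller theory \cite{PZ} replaces $\SL_2$ by the supergroup $\OSp(1|2)$. For real representations of the once-punctured torus group with Fuchsian body, Yi Huang, Robert Penner and Anton Zeitlin \cite{HPZ} proved that
\begin{equation}\label{eq:HPZ}
\frac12=\sum_\gamma\left(\frac1{e^{\ell_\gamma}+1}+\frac{W_\gamma}4\,\frac{\sinh\frac{\ell_\gamma}2}{\cosh^2\frac{\ell_\gamma}2}\right),
\end{equation}
where $\ell_\gamma$ is now the super length and $W_\gamma$ is a product of two fermions. Douglas Stanford and Edward Witten \cite{SW} obtained an identity for bordered super hyperbolic surfaces of every genus by a physical argument; see \cite{Nor} for a recent account of both works. In both, the body of the representation is Fuchsian.\medskip

Here we consider representations of any punctured surface group into $\OSp(1|2)$ over a complex Grassmann algebra, assuming neither discreteness nor faithfulness. Call such a representation \emph{proper} if the traces of simple closed curves tend to infinity in its body. We prove that every proper representation whose super lengths are defined satisfies
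\begin{equation}\label{eq:main}
\frac12=\sum_Y\left(\frac1{e^{\ell_Y}+1}+\frac{W_Y}4\,\frac{\sinh\frac{\ell_Y}2}{\cosh^2\frac{\ell_Y}2}\right).
\end{equation}
The sum is over the pairs of pants $Y$ containing a given Neveu--Schwarz puncture, $\ell_Y$ is the mean of the super lengths of the other two cuffs, and $W_Y$ is an explicit product of two fermions. There are companion formulae when the given puncture is Ramond, loxodromic or elliptic, and a Ramond puncture also carries an odd identity. Conversely, if the summands tend to zero then the representation is proper, provided that its parabolic curves do not separate the surface. This proviso is vacuous for the once-punctured torus, so we obtain the exact range of \eqref{eq:HPZ}. The precise statement is Theorem~\ref{thm:main}.\medskip

The super identity parts company with the classical one when a simple closed curve is parabolic. Under $n$ Dehn twists about such a curve, the bosonic terms decay like $n^{-2}$, but the fermionic terms may decay only like $n^{-1}$. The series is then not absolutely convergent, and no termwise majorant of the kind used in \cite{HPZ} exists. We show that it converges to $\frac12$ nonetheless when its terms are ordered by length in any auxiliary hyperbolic metric, with error $O(L^{-1}\log^rL)$ at length $L$ if there are $r$ parabolic curves.\medskip

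We use McShane's description of gaps \cite{McS}, which we measure in a super coordinate as in \cite{SW}. The body is controlled by Thurston's pleated surfaces \cite{Th}, which Gupta and Su \cite{GS} applied to non-discrete representations. The resulting estimate is a relative form of the stability derived from the Q-conditions for the one-holed torus in \cite{LX,Ser} and for the four-holed sphere in \cite{Sch}. The idea of a body--soul comparison is from \cite{HPZ}, and our count of simple paths refines that of Birman and Series \cite{BS}.\medskip

\S\ref{sec:arcs} reviews gaps and simple arcs. \S\ref{sec:super} sets up the supergroup and defines the summands. \S\ref{sec:gaps} shows that they measure super gaps and agree with those of \eqref{eq:HPZ}. \S\ref{sec:proper} studies the bodies of proper representations. \S\ref{sec:soul} contains the body--soul comparison and the counting estimate. \S\ref{sec:proof} proves the identity and exhibits its conditional convergence.

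\section{Simple arcs on punctured surfaces}\label{sec:arcs}

Let $F=F_g^s$ be an oriented surface of genus $g$ with $s\ge1$ punctures and $3g-3+s>0$, and distinguish a puncture $p$. A \emph{curve} is an isotopy class of essential non-peripheral simple closed curves. Fix an auxiliary complete hyperbolic metric of finite area, and write $F=\HH^2/\pi$ with $\pi<\PSL_2(\R)$. We arrange that $\infty$ lies over $p$ and has stabilizer generated by $P:\xi\mapsto\xi+1$. Auxiliary lengths are written $\ell^*$, and $\alpha^\pm$ are the attracting and repelling fixed points of $\alpha\in\pi$.

\subsection{Pairs of pants and gaps}
Let $\Y$ be the set of isotopy classes of essential pairs of pants in $F$ having $p$ as one end. The other two ends of $Y\in\Y$ are its \emph{cuffs}, and at most one of them is peripheral. They are represented by a \emph{standard pair} of generators $\alpha,\beta$ of $\pi_1(Y)$ with $\alpha\beta=P$. The other standard pairs are obtained by iterating $(\alpha,\beta)\mapsto(\beta,P^{-1}\alpha P)$ and its inverse. Put $\ell_Y^*=\frac12(\ell^*_\alpha+\ell^*_\beta)$.

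If neither cuff is peripheral, the \emph{gaps} of $Y$ are the integer translates of $(\alpha^+-1,\beta^-)$ and $(\beta^+,\alpha^-)$, which have length $1/(e^{\ell_Y^*}+1)$. If $\beta$ is peripheral, they are the translates of $(\alpha^+-1,\alpha^-)$, which has twice that length.

\begin{theorem}[\cite{McS}; see also {\cite[\S4]{Mir}}]\label{thm:gaps}
The gaps of all $Y\in\Y$ are pairwise disjoint, and their complement $K\subset\R$ is a Cantor set modulo $\Z$.
\end{theorem}

Let $R_\xi(L)=\xi+ie^{-L}$ parametrize the geodesic from $\infty$ to $\xi$. Call $x\in\R$ a \emph{foot} if $R_x$ projects to a simple ideal arc from $p$ to $p$. Every gap contains a foot, such as $\beta(\infty)\in(\beta^+,\alpha^-)$, so every point of $K$ is an accumulation point of feet.

\subsection{The dual tree}
Fix an ideal triangulation of $F$ and lift it to $\HH^2$. We may assume that $R_0$ is an edge. Let $\Omega$ be the dual tree, whose vertices are the lifted triangles. For $\xi\in K$, let $\tau_\xi(L)$ be a triangle containing $R_\xi(L)$.

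\begin{lemma}\label{lem:core}
The points $R_\xi(L)$ with $\xi\in K$ and $L\ge0$ project to a compact subset of $F$. There is $L_0$ such that, for large $L$, the geodesic $R_{\xi'}$ crosses $\tau_\xi(L-L_0)$ whenever $\xi,\xi'\in K$ and $|\xi-\xi'|\le3e^{-L}$.
\end{lemma}

\begin{proof}
A simple geodesic which enters a cusp neighborhood bounded by a horocycle of length one never leaves it. If $R_\xi$ entered such a horoball based at $y\in\R$, then so would $R_x$ for some foot $x\ne y$ near $\xi$, which is impossible. This proves the first claim.

Consequently $R_\xi([0,\infty))$ crosses each triangle in bounded time. The points $R_\xi(L)$ and $R_{\xi'}(L)$ are at distance at most $3$, so their triangles are at bounded distance in $\Omega$. The triangles incident to $\infty$ form a line in $\Omega$, and the two geodesics follow the shortest paths from this line to $\tau_\xi(L)$ and $\tau_{\xi'}(L)$. These paths agree except for terminal segments of bounded length.
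\end{proof}

\section{Super representations}\label{sec:super}

\subsection{The supergroup}
Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be the complex Grassmann algebra on $N$ generators, with body map $\epsilon:\Lambda\to\C$. The \emph{soul} of $x$ is $x-\epsilon(x)$. The sum of the absolute values of the coefficients is a submultiplicative norm, which we extend to matrices by summing over entries. A product of $N+1$ souls vanishes, so the geometric series gives, for $x\neq0$,
\begin{equation}\label{eq:inverse}
\|x\|\le B|\epsilon(x)|\quad\Longrightarrow\quad\|x^{-1}\|\le(N+1)B^N|\epsilon(x)|^{-1}.
\end{equation}

A \emph{vector} is a column $v=(x,y\,|\,\theta)\in\Lambda_0^2\times\Lambda_1$, and $e_1=(1,0\,|\,0)$. The group $G=\OSp(1|2)$ over $\Lambda$ acts on vectors by ordinary matrix multiplication. It is generated by $\SL_2(\Lambda_0)$, acting on $(x,y)$, and the supertranslations
\[
T_\eta=\begin{pmatrix}1&0&-\eta\\0&1&0\\0&\eta&1\end{pmatrix},\qquad\eta\in\Lambda_1 .
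\]
The sign conventions of \cite{HPZ,PZ} become equivalent to these over $\C$. For vectors $v_i=(x_i,y_i\,|\,\theta_i)$, put $d_{ij}=x_iy_j-y_ix_j$. One checks on generators that $G$ preserves
\[
\omega(v_1,v_2)=d_{12}-\theta_1\theta_2,\qquad
\mu(v_1,v_2,v_3)=\theta_1d_{23}+\theta_2d_{31}+\theta_3d_{12}-2\theta_1\theta_2\theta_3 .
\]
Up to normalization, these are the $\lambda$-length and the $\mu$-invariant of \cite{PZ}. The group $G$ acts simply transitively on pairs with $\omega(v_1,v_2)=1$.

For $M\in G$, let $M_0$ be the upper left $2\times2$ block, and set
\[
\kappa(M)=M_{33}-1,\qquad t(M)=\str M+1=\operatorname{tr}M_0-\kappa(M).
\]
Invariance of $\omega$ shows that the entries of $M^{-1}$ are those of $M$ up to sign and position, and that
\begin{equation}\label{eq:relations}
\kappa(M)=\kappa(M^{-1})=-M_{13}M_{23},\qquad t(M)=t(M^{-1}),\qquad\det M_0=1-\kappa(M).
\end{equation}
In particular $\kappa(M)^2=0$.

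\subsection{Super lengths}
Call $M\in G$ \emph{regular} if $\epsilon(M_0)$ has distinct eigenvalues. The three eigenvalues of $\epsilon(M)$ are then distinct, so its eigenvectors lift to $\Lambda$, and $M$ is conjugate to $\operatorname{diag}(a,a^{-1},1)$ with $|\epsilon(a)|\ge1$. Call $M$ a \emph{cusp} if it is conjugate to
\[
\operatorname{diag}(a,a,1)\,U,\qquad a=\pm1,\qquad U(x,y\,|\,\theta)=(x+y,y\,|\,\theta).
\]
The cusp is \emph{Neveu--Schwarz} (NS) if $a=-1$ and \emph{Ramond} (R) if $a=1$. In all cases $t(M)=a+a^{-1}$. We call $a$ the \emph{eigenvalue} of $M$ and $2\log a$ its complex \emph{super length}. The sign of $a$ records the spin structure.

\begin{definition}
A representation $\rho:\pi\to G$ is \emph{admissible} if the holonomy of $p$ and of each curve is either regular or a cusp, and the holonomy of every other puncture is a cusp. A \emph{node} is a curve whose holonomy is a cusp. Let $\rho_0:\pi\to\SL_2(\C)$ denote the body of $\rho$. We call $\rho$ \emph{proper} if, for each $B$, only finitely many curves $\gamma$ have $|\operatorname{tr}\rho_0(\gamma)|\le B$.
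\end{definition}

For example, $\rho$ is proper if its body is faithful, discrete and geometrically finite. From now on $\rho$ is admissible and is conjugated so that $\rho(P)$ has one of the normal forms above, with eigenvalue $q$. In the regular case we write $q=-e^{\ell_p/2}$.

\subsection{$W$-invariant}
Let $(\alpha,\beta)$ be a standard pair for $Y\in\Y$, and let $a,b$ be the eigenvalues of $A=\rho(\alpha)$ and $B=\rho(\beta)$. Since $\rho(P)$ is block diagonal, \eqref{eq:relations} shows that $\kappa_Y:=\kappa(A)=\kappa(B)$ does not depend on the standard pair. Define $\ell_Y$ and $W_Y$ by
\begin{equation}\label{eq:W}
e^{\ell_Y}=ab,\qquad W_Y=-\frac{2\kappa_Y\,e^{\ell_Y/2}}{(a-1)(b-1)} .
\end{equation}
An R cusp has the form $v\mapsto v+v_0\,\omega(v_0,v)$, whose $33$-entry is $1$. So $\kappa_Y=0$ if $a=1$ or $b=1$, and we then set $W_Y=0$. The summands of our identity are
\[
D_Y=\begin{cases}
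\dfrac1{e^{\ell_Y}+1}+\dfrac{W_Y}4\,\dfrac{\sinh\frac{\ell_Y}2}{\cosh^2\frac{\ell_Y}2}&\text{if $p$ is an NS cusp},\\[3ex]
\dfrac1{1-e^{\ell_Y}}-\dfrac{W_Y}{4\sinh\frac{\ell_Y}2}&\text{if $p$ is an R cusp},\\[3ex]
\log\dfrac{e^{\ell_Y}+e^{\ell_p/2}}{e^{\ell_Y}+e^{-\ell_p/2}}+W_Y\,\dfrac{\sinh\frac{\ell_p}2\,\sinh\frac{\ell_Y}2}{\cosh\ell_Y+\cosh\frac{\ell_p}2}&\text{if $p$ is regular},
\end{cases}
\]
with the principal logarithm. They do not depend on the choice of $\ell_Y$ modulo $2\pi i$. Put $h_p=\frac12$ if $p$ is a cusp, and $h_p=\frac12\ell_p$ if $p$ is regular.

\section{Super gaps}\label{sec:gaps}

\subsection{The gap formula}
Keep the notation above, and abbreviate $t_\gamma=t(\rho(\gamma))$ and $\kappa=\kappa_Y$. Suppose that $A$ is regular, with eigenvectors $v_\pm=(z_\pm,1\,|\,\theta_\pm)$ for $a^{\pm1}$. Put $S(\alpha)=z_+-z_-$ if $p$ is a cusp, and $S(\alpha)=\log(z_+/z_-)$ if $p$ is regular and $z_\pm$ are invertible. If $A$ is a cusp, put $S(\alpha)=0$. Define $S(\beta)$ likewise.

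\begin{proposition}\label{prop:gap}
If $\rho_0$ is irreducible on $\pi_1(Y)$, then $D_Y$ is defined. If $S(\alpha)$ and $S(\beta)$ are also defined, then
\[
2h_p-S(\alpha)-S(\beta)=2D_Y,
\]
modulo $2\pi i$ when $p$ is regular.
\end{proposition}

\begin{proof}
Irreducibility says that
\[
\mathfrak d=t_\alpha^2+t_\beta^2+t_P^2-t_\alpha t_\beta t_P-4=\Big(t_P-ab-\frac1{ab}\Big)\Big(t_P-\frac ab-\frac ba\Big)
\]
has non-zero body. Hence $D_Y$ is defined, and the denominators below are invertible.

Let $A$ be regular, and put $d=\omega(v_+,v_-)$, $w=\theta_+\theta_-/d$ and $c_a=(a+1)/(a-1)$. Then $w^2=0$, $z_+-z_-=d(1+w)$, and
\[
A^{\pm1}v=v+(a^{\pm1}-1)\,v_+\frac{\omega(v,v_-)}d+(a^{\mp1}-1)\,v_-\frac{\omega(v_+,v)}d .
\]
The $33$-entry gives $\kappa=(t_\alpha-2)w$, that is, $(a-a^{-1})w=\kappa c_a$. The map $v\mapsto v'\omega(v,v'')$ has supertrace $\omega(v',v'')$. Taking the supertrace of $\rho(P)A^{-1}$ therefore gives
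\begin{equation}\label{eq:trace}
t_\beta=t_P+\frac{(a^{-1}-1)\,\omega(\rho(P)v_+,v_-)+(a-1)\,\omega(v_+,\rho(P)v_-)}d .
\end{equation}

If $p$ is a cusp, the two values of $\omega$ here are $q(d\pm1)+(q-1)\theta_+\theta_-$. Solving for $d$ yields
\begin{equation}\label{eq:Scusp}
S(\alpha)=d(1+w)=\frac{a-a^{-1}+\kappa c_a}{t_\alpha-qt_\beta+(1-q)\kappa}.
\end{equation}
If $p$ is regular, they are $q^{\pm1}z_+-q^{\mp1}z_--\theta_+\theta_-$. With $m_\pm=aq^{\pm1}+a^{-1}q^{\mp1}$ and $Q=t_\beta+w(t_\alpha-t_\beta+t_P-2)$, equation \eqref{eq:trace} becomes $z_+(m_--Q)=z_-(m_+-Q)$. Since $(m_+-t_\beta)(m_--t_\beta)=\mathfrak d$, we get
\begin{equation}\label{eq:Sreg}
S(\alpha)=\log\frac{(aq-b)(abq-1)}{(a-bq)(ab-q)}+\kappa c_a\,\frac{(q-q^{-1})(t_\alpha-t_\beta+t_P-2)}{\mathfrak d}.
\end{equation}
Both formulae remain true when $A$ is a cusp, since $c_a=0$ for $a=-1$, while for $a=1$ we have $\kappa=0$ and omit the terms containing it. The standard pair $(\beta,P^{-1}\alpha P)$ gives the same formulae for $S(\beta)$, with $a$ and $b$ exchanged.

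Now use
\[
c_a+c_b=\frac{2(ab-1)}{(a-1)(b-1)},\quad c_a-c_b=\frac{2(b-a)}{(a-1)(b-1)},\quad t_\alpha\pm t_\beta=\frac{(a\pm b)(ab\pm1)}{ab},
\]
and write $\kappa'=\kappa/((a-1)(b-1))$. In the NS, R and regular cases respectively, $2h_p-S(\alpha)-S(\beta)$ equals
\[
\frac2{1+ab}-\frac{2\kappa'ab(ab-1)}{(ab+1)^2},\qquad
\frac2{1-ab}+\frac{2\kappa'ab}{ab-1},\qquad
2\log\frac{ab-q}{ab-q^{-1}}+\frac{2\kappa'(q-q^{-1})(ab-1)}{ab+(ab)^{-1}-t_P}.
\]
By \eqref{eq:W}, each of these is $2D_Y$.
\end{proof}

\subsection{Once-punctured super tori}\label{sec:tori}
Let $F=F_1^1$ and let $p$ be an NS cusp. Then $\Y$ is the set of curves, and $a=b$. Computing $\str(\rho(P)A^{-1})$ entrywise gives
\begin{equation}\label{eq:lambda}
\omega(e_1,Ae_1)=A_{21}=t_\alpha+t_\beta+2\kappa .
\end{equation}

\begin{lemma}\label{lem:w}
If $\alpha\delta\alpha^{-1}\delta^{-1}=P$ and $t_\alpha-2$ is invertible, then $(t_\alpha-2)\,\kappa(\rho(\delta))=(t_\delta-2)\,\kappa(\rho(\alpha))$.
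\end{lemma}

\begin{proof}
Let $M=\rho(\alpha)^{-1}$ and $M'=\rho(\delta)^{-1}$, and let $u,u'$ be the odd parts of their third columns. The matrices $MM'$ and $M'M$ have the same third column, so $(M_0-M_{33})u'=(M'_0-M'_{33})u$. Multiplying together the two entries of each side and using \eqref{eq:relations} gives
\[
\big(2-t_\alpha-t_\alpha\kappa(M)\big)\kappa(M')=\big(2-t_\delta-t_\delta\kappa(M')\big)\kappa(M).
\]
Thus $\kappa(M')$ is a multiple of $\kappa(M)$. Their product therefore vanishes, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:HPZ}
For the representations considered in \cite{HPZ}, the $D_Y$ are the summands of \eqref{eq:HPZ}.
\end{proposition}

\begin{proof}
All curves are regular and the Farey graph is connected, so $w=\kappa/(t_\alpha-2)$ is the same for all curves by Lemma~\ref{lem:w}. Take $\ell_Y=\ell_\gamma$, so that $a=\pm e^{\ell_\gamma/2}$. Then $W_Y=\mp2w$, and \eqref{eq:lambda} gives
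\[
\pm\,\omega(e_1,Ae_1)=2(1+w)\big(2\cosh\tfrac{\ell_\gamma}2+W_Y\big).
\]
Up to a factor independent of $\gamma$, the left side is the $\lambda$-length of the arc disjoint from $\gamma$. By \cite[\S3.2]{HPZ}, this $\lambda$-length times the super semi-perimeter is $2\cosh\frac{\ell_\gamma}2+W_\gamma$. Hence
\[
2\cosh\tfrac{\ell_\gamma}2+W_\gamma=c\,\big(2\cosh\tfrac{\ell_\gamma}2+W_Y\big)
\]
with $c$ independent of $\gamma$. Each of $W_\gamma$ and $W_Y$ takes at most two values. Subtracting the equations of two curves with the same values but different $\epsilon(\ell_\gamma)$ gives $c=1$. Therefore $W_Y=W_\gamma$.
\end{proof}

\section{Proper representations}\label{sec:proper}

\subsection{Bounded traces}
We first relate properness to the decay of the summands. Since $|\epsilon(a)|,|\epsilon(b)|\ge1$, the bodies of the $D_Y$ tend to zero only if
\begin{equation}\label{eq:weak}
\text{for each $B$, only finitely many $Y\in\Y$ have $|\epsilon(t_\alpha)|,|\epsilon(t_\beta)|\le B$.}
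\end{equation}
Properness also implies \eqref{eq:weak}. Under \eqref{eq:weak}, every curve is either loxodromic or a node. Indeed, the powers of an elliptic element are bounded, so twisting about an elliptic curve would produce infinitely many pairs of pants with bounded traces.

\begin{proposition}\label{prop:converse}
If \eqref{eq:weak} holds and no collection of disjoint nodes separates $F$, then $\rho$ is proper.
\end{proposition}

\begin{proof}
We use \cite[Corollary~1.2]{GS}: every $\PSL_2(\C)$-representation of a punctured surface group has a pants decomposition whose translation lengths are bounded in terms of the topology and an upper bound for the peripheral translation lengths.

Suppose that distinct curves $\gamma_n$ have bounded traces. Applying this result to the components of $F-\gamma_n$ gives pants decompositions $\Gamma_n\ni\gamma_n$ with bounded traces. Pass to a subsequence for which a connected union $Z$ of pants, containing $p$ and common to all the $\Gamma_n$, has as many pants as possible. Then $Z\ne\varnothing$ by \eqref{eq:weak}, and $Z\neq F$. The frontier of $Z$ separates $F$, so it contains a loxodromic curve $c$. Let $Z_n$ be the pair of pants of $\Gamma_n$ across $c$. By maximality, after passing to a further subsequence, the $Z_n$ have pairwise distinct boundary curves $\beta_n$.

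Fix a simple arc in $Z$ from $p$ to $c$, and use it to base the groups $\pi_1(Z_n)=\langle c,\beta_n\rangle$. The traces of $\beta_n$ and $c\beta_n$ are bounded. So in an eigenbasis of $\rho_0(c)$, the diagonal entries of $\rho_0(\beta_n)$ are bounded, and hence so is the product of its other two entries. Thus $\rho_0(c^j\beta_nc^{-j})$ is bounded for a suitable $j=j(n)$. Prolong the arc inside $Z_n$ to $\beta_n$, with $j$ twists about $c$. A neighborhood of $p$, this arc and $\beta_n$ is a member of $\Y$ whose cuffs are $c^j\beta_nc^{-j}$ and its product with $P^{\pm1}$. This contradicts \eqref{eq:weak}.
\end{proof}

For the rest of this section and in \S\ref{sec:soul}, $\rho$ is proper. The letters $C,D$ denote positive constants, depending on $\rho$ and our fixed choices, which may grow from line to line.

\begin{lemma}\label{lem:irred}
The body $\rho_0$ is irreducible on every essential pair of pants $Z\subset F$.
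\end{lemma}

\begin{proof}
Suppose that $\rho_0(\pi_1Z)$ fixes $\zeta\in\C P^1$. The multipliers at $\zeta$ of the three boundary loops have product $1$. So either all three are parabolic and the image is abelian, or at least two are regular, and then one of these is a curve. Choose a boundary curve $c$, loxodromic in the second case. For a suitable orientation of $c$, the sequence $\rho_0(c^{-n}hc^n)$, $n\ge0$, is bounded for each $h\in\pi_1Z$.

If $c$ is not isotopic to another boundary loop of $Z$, then $Z$ and a pair of pants across $c$ form a four-holed sphere. Twisting about $c$ produces in it infinitely many curves $h'c^{-n}hc^n$ with bounded traces, a contradiction.

Otherwise $Z$ lies in a one-holed torus with group $\langle c,d\rangle$, where $\pi_1Z=\langle c,d^{-1}cd\rangle$. Then $\rho_0(c)$ fixes $\rho_0(d)\zeta$. If $\rho_0(d)\zeta\ne\zeta$, then $\rho_0(d)$ has a zero diagonal entry in an eigenbasis of $\rho_0(c)$, so the traces of $c^nd$ tend to zero in one direction. If $\rho_0(d)\zeta=\zeta$, the torus group has triangular image, and translation length is the absolute value of a linear form on its homology $\Z^2$. Such a form is bounded on infinitely many primitive vectors. Both cases contradict properness.
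\end{proof}

\subsection{Pleated surfaces}
Choose a $\rho_0$-equivariant map $\phi$ from the parabolic fixed points of $\pi$ to $\C P^1$, with $\phi(\infty)=\infty$. The ends of a lifted simple ideal arc have distinct images. Otherwise the pair of pants surrounding the arc and its punctures would be reducible.

Thus, for any ideal triangulation $\Delta$ of $F$, each lifted triangle spans an ideal triangle in $\HH^3$. Gluing abstract copies of these triangles as they are glued in $\HH^3$, and completing, gives a marked hyperbolic surface $X$ and an equivariant $1$-Lipschitz map $f:\widetilde X\to\HH^3$ which is isometric on each edge; see \cite{Th} and \cite[\S3.1]{GS}. The punctures are cusps of $X$, except that if $\rho_0(P)$ is loxodromic, then $p$ is a geodesic boundary of the same translation length, to which the edges spiral. Lengths in $X$ bound translation lengths under $\rho_0$ from above.

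\subsection{Factoring simple arcs}
Let $c_1,\dots,c_r\in\pi$ represent the nodes, which are finite in number by properness. Given a finite set $H\subset\pi$, a \emph{letter} of exponent $n$ is an element $hc^nh'$ with $h,h'\in H$ and $c\in\{c_1,\dots,c_r\}$. The elements $hh'$ count as letters of exponent $0$, even if $r=0$. Let $\sigma(g)$ be the Euclidean norm of the second row of $\rho_0(g)$.

\begin{proposition}\label{prop:factor}
There are $H$ and $C$ with the following property. For each foot $x\in[0,1]$ there are $1=u_0,u_1,\dots,u_m\in\pi$ such that $u_m(\infty)=x$, each $u_{i-1}^{-1}u_i$ is a letter, and
\begin{equation}\label{eq:star}
\|\rho_0(u_i^{-1}u_j)\|+e^{(j-i)/2}\le C\,\frac{\sigma(u_j)}{\sigma(u_i)}\qquad(0\le i\le j\le m).
\end{equation}
\end{proposition}

\begin{proof}
A single $x$ admits such data with $m=1$. It therefore suffices to show that every sequence of feet $x_n$ has a subsequence along which $H$ and $C$ can be chosen uniformly. Complete the arc of $x_n$ to an ideal triangulation, and let $(X_n,f_n)$ be its pleated surface.\medskip

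\emph{The thick parts converge.} Apply Bers' bound on pants decompositions and use Fenchel--Nielsen coordinates \cite{Bus}. After passing to a subsequence and changing the markings by mapping classes $\varphi_n$, the length of a multicurve $\Gamma$ (possibly empty) tends to zero and the complementary surfaces converge. Each curve not crossing $\Gamma$ then has bounded length, so by properness it has only finitely many images under the $\varphi_n$. A mapping class of a component of $F-\Gamma$ is determined up to finite ambiguity by the images of finitely many curves. Along a further subsequence, the $\varphi_n$ therefore agree off $\Gamma$, and we may discard them. The curves of $\Gamma$ have translation length zero under $\rho_0$, so they are nodes.

For each component $Z$ of $F-\Gamma$, fix a lift $\widetilde Z$ with stabilizer $\pi_Z$. For the component containing $p$, choose the lift with $P\in\pi_Z$. There are base points $z_{n,Z}\in\widetilde X_n$ about which the actions of $\pi_Z$ converge. Each generator of $\pi_Z$ moves $f_n(z_{n,Z})$ a bounded distance. By Lemma~\ref{lem:irred} these points remain bounded in $\HH^3$, since a limit at infinity would be fixed by $\rho_0(\pi_Z)$.\medskip

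\emph{Marking points on the arc.} Let $z_n$ be the base point of the component $Z$ containing $p$, and let $\mathfrak e$ be the edge of $\widetilde X_n$ from $\infty$ to $x_n$. Fix $g_0\in\pi_Z-\langle P\rangle$ and $j$ such that $[0,1]$ lies between the points $P^{\pm j}g_0(\infty)$. Then $\mathfrak e$ lies between the geodesics of $\widetilde X_n$ from $\infty$ to these two points. These geodesics converge, so $\mathfrak e$ contains a point $y_0$ at bounded distance from $z_n$.

Let the thin part of $X_n$ consist of the cusp neighborhoods and the collars of $\Gamma$ bounded by loops of a fixed length, small enough that $y_0$ is thick. Since $\mathfrak e$ ends at a lift of $p$, it contains a thick point $y_\infty$ beyond $y_0$, at bounded distance from $gz_n$ for some $g$ with $g(\infty)=x_n$. By simplicity, the segment $[y_0,y_\infty]$ avoids the cusp neighborhoods. Define $y_{i+1}$ to be the first thick point of this segment at distance at least $1$ beyond $y_i$, ending with $y_m=y_\infty$. The last step may be shorter.

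Every thick point $y$ lies in some $u\widetilde Z$, at bounded distance from $uz_{n,Z}$. Choose such an element $u_i$ for each $y_i$, with $u_0=1$ and $u_m=g$. Because the thick parts converge, moving $y$ a bounded distance within $u\widetilde Z$ multiplies $u$ on the right by an element of a fixed finite set. Along the two boundary lines of a lifted collar with stabilizer $\langle g'cg'^{-1}\rangle$, one can take $u=g'c^kh$ with $h$ in a fixed finite set. The segment $[y_{i-1},y_i]$ consists of a part of length at most $1$, followed by a part inside one collar. Hence $u_{i-1}^{-1}u_i$ is a letter, for a set $H$ independent of $n$.\medskip

\emph{The estimate.} Let $o$ be the point at height $1$ above $0$ in upper half-space. The points $f_n(y_i)$ descend a vertical geodesic, with spacing at least $1$ except at the last step, and $f_n(y_i)$ is at bounded distance from $\rho_0(u_i)o$. The height of $\rho_0(u)o$ is $\sigma(u)^{-2}$, and its distance from $o$ is $2\log\|\rho_0(u)\|+O(1)$. This gives \eqref{eq:star}.
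\end{proof}

\section{The spectrum of simple paths}\label{sec:soul}

Fix a factorization as in Proposition~\ref{prop:factor} for each foot $x\in[0,1]$. Choose representatives for the $\pi$-orbits of triangles, and let $g_\tau\in\pi$ carry the appropriate representative to $\tau$. Fix also a triangle $\tau_*$ incident to $\infty$.

The broken path in $\Omega$ through $u_0\tau_*,\dots,u_m\tau_*$ joins a triangle at $\infty$ to a triangle at $x$. It therefore visits every triangle $\tau$ crossed by $R_x$. Suppose that the first visit occurs during the $i$-th letter $hc^nh'$. Then
\begin{equation}\label{eq:partial}
g_\tau=u_{i-1}\,hc^kh'',\qquad|k|\le|n|,
\end{equation}
with $h''$ in a fixed finite set. We call $i$ the \emph{index} of $\tau$ for $x$.

\subsection{Body--soul comparison}
For $g\in\pi$, let $V(g)$ be whichever of the first two columns of $\rho(g)$ has the second entry $V_2$ of larger body in absolute value. Then $|\epsilon(V_2)|\ge\sigma(g)/\sqrt2$, and we put $z(g)=V_1/V_2\in\Lambda_0$.

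\begin{theorem}[Body--soul comparison]\label{thm:soul}
If $\tau$ has index $i$ for $x$, then, with $k$ as in \eqref{eq:partial},
\begin{equation}\label{eq:size}
\|\rho_0(g_\tau)\|\asymp\sigma(g_\tau)\asymp\sigma(u_{i-1})(1+|k|),
\end{equation}
and
\begin{equation}\label{eq:soul}
\|z(g_\tau)-z(u_m)\|\le C\,i^D/\sigma(g_\tau).
\end{equation}
\end{theorem}

\begin{proof}
Since each $\rho(c)$ is a cusp, a letter $s$ of exponent $n$ satisfies $\|\rho(s)\|\asymp\|\rho_0(s)\|\asymp1+|n|$. Write $\rho(u_j)$ as a product of $j$ letters, split each into body and soul, and expand. There are at most $(j+1)^N$ non-zero terms. Each is a product of at most $N$ souls of letters and at most $N+1$ bodies of subwords. Bound each of these factors by \eqref{eq:star}. The bounds telescope, and we obtain
\begin{equation}\label{eq:norm}
\|\rho(u_j)\|\le C(j+1)^N\sigma(u_j).
\end{equation}

Put $u=u_{i-1}$, and consider all elements $g$ of the form \eqref{eq:partial}. We may assume that they include $u_{i-1}$, with $k=0$, and $u_i$, with $k=n$. Putting $\rho(c)$ in normal form, we can write $\rho(g)=MU^kE$. Here $E$ and $\rho(u)^{-1}M$ lie in a fixed finite subset of $G$, and $M$ does not depend on $g$.

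Let $(\lambda_1,\lambda_2)$ be the second row of $\epsilon(M_0)$. Its norm is comparable to $\sigma(u)$, and $\sigma(g)\asymp|\lambda_1|+|\lambda_2+k\lambda_1|$. By \eqref{eq:star} we have $\sigma(u_i)\ge\sigma(u)(1+|n|)/C$. So either $|n|$ is bounded or $|\lambda_1|\ge\sigma(u)/C$. In both cases $\sigma(g)\asymp\sigma(u)(1+|k|)$. Since $\|\rho_0(u)\|\le C\sigma(u)$, this proves \eqref{eq:size}.

Now take two such elements $g,g'$ with exponents $|k|\le|k'|$. Their columns are $V=MU^kv$ and $V'=MU^{k'}v'$, with $v,v'$ bounded. By \eqref{eq:norm}, \eqref{eq:size} and \eqref{eq:inverse},
\[
\|V\|\le Ci^N\sigma(g),\qquad\|V_2^{-1}\|\le Ci^D/\sigma(g),
\]
and likewise for $V'$. From $\mu(V,V',e_1)=V_2V_3'-V_3V_2'$ and $V_3^2=0$, we get the exact formula
\[
z(g)-z(g')=\frac{\omega(V,V')+(V_3/V_2)\,\mu(V,V',e_1)}{V_2V_2'} .
\]
By invariance,
\[
\omega(V,V')=\omega(U^kv,U^{k'}v'),\qquad\mu(V,V',e_1)=\mu(U^kv,U^{k'}v',M^{-1}e_1).
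\]
Here $U^kv=v+kv_2e_1$. The terms in $kk'$ drop out, because $\omega(e_1,e_1)=0$ and $\mu(e_1,e_1,\cdot)=0$. The numerator therefore has norm at most $Ci^D\sigma(u)(1+|k'|)\le Ci^D\sigma(g')$. Thus
\[
\|z(g)-z(g')\|\le Ci^D/\sigma(g).
\]
Apply this to $(g_\tau,u_i)$, and then to $(u_{j-1},u_j)$ for each $j>i$. By \eqref{eq:star} and \eqref{eq:size} we have $\sigma(u_{j-1})\ge e^{(j-i)/2}\sigma(g_\tau)/C$, so summing gives \eqref{eq:soul}.
\end{proof}

In particular $\sigma(g_\tau)\ge e^{i/2}/C$. So $\tau$ has a largest index $m(\tau)$, as $x$ ranges over the feet in $[0,1]$ whose geodesics cross it. With $D$ as in \eqref{eq:soul}, put
\[
\psi(\tau)=m(\tau)^D/\sigma(g_\tau).
\]

\subsection{Counting simple paths}
Let $\mathcal V(L)=\{\tau_\xi(L):\xi\in K\cap[0,1]\}$. Since feet accumulate at each point of $K$, the function $\psi$ is defined on $\mathcal V(L)$. Put $\mathcal E(L)=\sum_{\tau\in\mathcal V(L)}\psi(\tau)$.

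\begin{proposition}\label{prop:count}
We have $\mathcal E(L)=O(L^{-1}\log^rL)$. If $r=0$, then $\mathcal E(L)$ decays exponentially.
\end{proposition}

\begin{proof}
A \emph{nodal axis} is the axis in $\Omega$ of a conjugate of some $c_j$. Choose $T$ so that distinct nodal axes share fewer than $T$ edges. Let $\tau\in\mathcal V(L)$, put $m=m(\tau)$, and take a foot for which $\tau$ has index $m$.

The path in $\Omega$ from the line of triangles at $\infty$ to $\tau$ is covered by the paths of the first $m$ letters, the last one truncated as in \eqref{eq:partial}. Let $n_1,\dots,n_m$ be their exponents, with $n_m=k$. The path of a letter lies on a nodal axis, apart from boundedly many edges. So our path splits into $O(m)$ single edges and at most $m$ \emph{blocks}. Different blocks belong to different letters, and the block of the $i$-th letter lies on its axis and has length $O(1+|n_i|)$.\medskip

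\emph{Parameters.} If the last $T+1$ edges lie on a nodal axis $\mathfrak a$, shorten the path until only $T$ of its edges remain on $\mathfrak a$, and let $\nu_0$ be the number of complete periods removed. Otherwise leave the path alone and put $\nu_0=0$. In either case, no nodal axis contains the last $T+1$ edges of the shortened path. For $1\le j\le r$, let $\nu_j$ be the total number of complete periods in its blocks on axes of conjugates of $c_j$, excluding $\mathfrak a$.

By Lemma~\ref{lem:core}, the geodesic runs through $\nu$ periods of such a block in time $\nu\ell^*_{c_j}+O(1)$. Hence
\begin{equation}\label{eq:constraint}
L=\sum_{j=0}^r\nu_j\,\ell^*_{c_j}+O(m),
\end{equation}
where $c_0$ is the node of $\mathfrak a$, and the term $j=0$ is absent if there is no $\mathfrak a$.

For each $j$, either $\nu_j=O(m)$, or some letter on an axis counted by $\nu_j$ has $1+|n_i|\ge\nu_j/(Cm)$. These are at most $r+1$ distinct letters. Apply the first bound in \eqref{eq:star} to them, or \eqref{eq:size} to the truncated letter, and apply the second bound in \eqref{eq:star} to the stretches between them. This gives
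\begin{equation}\label{eq:lower}
\sigma(g_\tau)\ge\frac{e^{m/2}}{Cm^{r+1}}\prod_{j=0}^r(1+\nu_j).
\end{equation}

\emph{At most $Cm^D$ triangles have given values of $m,\nu_0,\dots,\nu_r$.} The shortened path projects to a simple arc from $p$, normal to the triangulation, which we stop on its last edge $e$. As in \cite{BS}, such an arc is determined by the following data:
\begin{itemize}
\item its initial corner, the edge $e$, and the side from which it arrives at $e$;
\item the number of its segments cutting off each corner;
\item the position of its endpoint among its crossings of $e$.
\end{itemize}
There are boundedly many choices for the first item. Each number in the second is a fixed linear form in $\nu_1,\dots,\nu_r$, plus $O(m)$.

For the third, we may assume that the shortened path has more than $T$ edges. All but $O(m)$ crossings of $e$ lie in a block, more than $T+1$ steps from its ends. Translate the strand through such a crossing so that it meets the final lift $\tilde e$ of $e$. It then follows a nodal axis through $\tilde e$ for $T+1$ steps in each direction. The final strand, traced backwards, leaves this axis within $T+1$ steps. The two strands are disjoint, so their order along $\tilde e$ is decided by the side on which it leaves. This order is thus the same for all strands following the same axis. There are boundedly many nodal axes through $\tilde e$, and an axis of type $c_j$ is followed by $\nu_j+O(m)$ of these strands. So the position is one of boundedly many linear forms in $\nu_1,\dots,\nu_r$, plus $O(m)$.

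Finally, the shortened path and $\nu_0$ determine $\tau$ up to boundedly many choices. This proves the claim.\medskip

\emph{Summation.} By the claim and \eqref{eq:lower},
\[
\mathcal E(L)\le C\sum_{m\ge1}m^De^{-m/2}\sum_{\nu}\prod_{j=0}^r\frac1{1+\nu_j},
\]
where $\nu$ satisfies \eqref{eq:constraint} for some choice of $c_0$. Fix a large constant $C'$. If $m\ge L/C'$, then all $\nu_j$ are $O(m)$, so these terms have exponentially small sum. There are no other terms when $r=0$. If $m<L/C'$, the largest $\nu_j$ is comparable to $L$, and \eqref{eq:constraint} leaves it $O(m)$ values once the others are fixed. Each of the other $r$ variables contributes a factor $O(\log L)$. The inner sum is therefore $O(mL^{-1}\log^rL)$.
\end{proof}

\subsection{The super limit map}

\begin{corollary}\label{cor:limit}
For $\xi\in K\cap[0,1]$, the limit $\Phi(\xi)=\lim_{L\to\infty}z(g_{\tau_\xi(L)})$ exists. The function $\Phi$ is bounded, and for large $L$,
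\begin{equation}\label{eq:osc}
\|\Phi(\xi)-\Phi(\xi')\|\le C\,\psi(\tau_\xi(L-L_0))\qquad\text{if }|\xi-\xi'|\le3e^{-L}.
\end{equation}
If $\xi=\alpha^+$ is an endpoint of a gap, then $\rho(\alpha)$ has an eigenvector $(\Phi(\xi),1\,|\,\theta)$. This is the attracting eigenvector if $\alpha$ is loxodromic. If $\alpha$ is a node, it is the same for $\alpha$ and $\alpha^{-1}$. When $p$ is regular, $1/\Phi$ is also bounded.
\end{corollary}

\begin{proof}
Any two triangles $\tau,\tau'$ crossed by $R_\xi$ are crossed by some $R_x$ with $x$ a foot. So \eqref{eq:soul} gives $\|z(g_\tau)-z(g_{\tau'})\|\le C(\psi(\tau)+\psi(\tau'))$. Since $\mathcal E(L)\to0$, the limit exists and $\|\Phi(\xi)-z(g_\tau)\|\le C\psi(\tau)$. Taking for $\tau$ the first triangle crossed shows that $\Phi$ is bounded, and Lemma~\ref{lem:core} gives \eqref{eq:osc}. In particular $\Phi$ is continuous.

If $\xi=\alpha^+$, then $R_\xi$ crosses $\alpha^j\tau$ for some $\tau$ and all $j\ge0$. Divide $\rho(\alpha)^j$ by $a^j$ if $\alpha$ is loxodromic, and by $ja^j$ if it is a node. The quotient converges to a map $v\mapsto v_+\omega(v,v')$ with non-zero body. Here $v_+$ is the attracting eigenvector, or, for a node, the vector which becomes $e_1$ in the normal form. By the first comparison in \eqref{eq:size}, the second entry of $v_+$ is invertible. Hence $z(\alpha^jg_\tau)$ tends to the ratio of the first two entries of $v_+$.

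When $p$ is regular, we may exchange the two eigenlines of $\rho(P)$ and repeat the whole construction. This replaces $\Phi$ by $-1/\Phi$ at the endpoints of gaps, which are dense in $K$. Hence $1/\Phi$ is bounded.
\end{proof}

We extend $\Phi$ to $K$ by $\Phi(\xi+1)=\Phi(\xi)+1$ if $p$ is a cusp, and by $\Phi(\xi+1)=q^2\Phi(\xi)$ if $p$ is regular. The description by eigenvectors then holds at the endpoints of all gaps.

\section{Proof of the super McShane identity}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $\rho:\pi_1(F)\to\OSp(1|2)$ be an admissible representation over a complex Grassmann algebra.
\begin{enumerate}
\item Suppose that $\rho$ is proper, with $r$ nodes. Then every $D_Y$ is defined. If $\Y$ is listed in order of non-decreasing $\ell^*_Y$, for any auxiliary hyperbolic metric, then the series converges and
\[
\sum_{Y\in\Y}D_Y=\begin{cases}\frac12&\text{if $p$ is a cusp},\\ \frac12\ell_p\bmod\pi i&\text{if $p$ is regular.}\end{cases}
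\]
The terms with $\ell_Y^*>L$ have sum $O(L^{-1}\log^rL)$.
\item If $\rho$ is proper and has no nodes, the series converges absolutely.
\item Suppose that no collection of disjoint nodes separates $F$. If the $D_Y$ are defined and their bodies tend to zero, then $\rho$ is proper.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:HPZ}, this contains the identity \eqref{eq:HPZ} of \cite{HPZ}.

\subsection{Summing the gaps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (3) is Proposition~\ref{prop:converse}. Let $\rho$ be proper. Define the \emph{increment} of an interval with endpoints $\xi\le\xi'$ in $K$ to be $\Phi(\xi')-\Phi(\xi)$ if $p$ is a cusp, and $\log(\Phi(\xi')/\Phi(\xi))$ if $p$ is regular. In the regular case, equalities between increments are read modulo $2\pi i$ for now. Increments are additive, and a full period has increment $2h_p$. By Corollary~\ref{cor:limit}, the gaps of $Y$ in one period have total increment $2h_p-S(\alpha)-S(\beta)$. This equals $2D_Y$ by Lemma~\ref{lem:irred} and Proposition~\ref{prop:gap}.

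Call a family of intervals with endpoints in $K\cap[0,1]$ \emph{$L$-fine} if each has length at most $3e^{-L}$, and any interval of length $e^{-L}$ contains boundedly many of their left endpoints. By Lemma~\ref{lem:core}, the set of $\xi$ with a given value of $\tau_\xi(L-L_0)$ has diameter $O(e^{-L})$. So \eqref{eq:osc} shows that the norms of the increments of an $L$-fine family have sum at most $C\mathcal E(L-L_0)$.

For large $L$, the gaps in $[0,1]$ of the pants with $L<\ell_Y^*\le L+1$ form an $L$-fine family. Therefore
\begin{equation}\label{eq:shell}
\sum_{L<\ell_Y^*\le L+1}\|D_Y\|\le C\mathcal E(L-L_0).
\end{equation}
No multiple of $2\pi i$ intervenes here for large $L$, because the increments tend to zero and, by properness, so do the bodies of the $D_Y$. When $r=0$, Proposition~\ref{prop:count} shows that the right side is summable over integers $L$. This proves (2).

Next remove from $\R/\Z$ the gaps of the finitely many pants with $\ell_Y^*\le L$. For large $L$ they include the gap containing $0$. They have length at least $\frac12e^{-L}$, and all other gaps have length at most $2e^{-L}$. So each remaining interval can be subdivided at points of $K$ into pieces of length at most $3e^{-L}$, all but the last of length at least $e^{-L}$. These pieces form an $L$-fine family, whence
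\[
\Big\|2h_p-\sum_{\ell_Y^*\le L}2D_Y-2\pi i\,j_L\Big\|\le C\mathcal E(L-L_0).
\]
Here $j_L=0$ if $p$ is a cusp. If $p$ is regular, $j_L$ is an integer, which is eventually constant by \eqref{eq:shell}. Estimate \eqref{eq:shell} also shows that the order of terms with equal $\ell_Y^*$ is immaterial. Proposition~\ref{prop:count} now gives (1).
\end{proof}

At a Ramond puncture the identity has an odd partner. Define $\Psi_Y\in\Lambda_1$ as $W_Y$ was defined in \eqref{eq:W}, with $A_{23}-A_{31}$ in place of $\kappa_Y$, and with $\Psi_Y=0$ if $a=1$ or $b=1$.

\begin{corollary}
If $\rho$ is proper and $p$ is an R cusp, then, in the same order of summation,
\[
\sum_{Y\in\Y}\frac{\Psi_Y}{\sinh\frac{\ell_Y}2}=0 .
\]
\end{corollary}

\begin{proof}
Adjoin a generator $\eta$ to $\Lambda$. The supertranslation $T_\eta$ commutes with $\rho(P)=U$. Conjugating $\rho$ by it preserves each $\ell_Y$ and adds $\eta(A_{23}-A_{31})$ to $\kappa_Y$. Take the coefficient of $\eta$ in the identity for the conjugate.
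\end{proof}

\subsection{Conditional convergence}
The order of summation cannot be omitted from Theorem~\ref{thm:main}(1).

\begin{proposition}
Let $F=F_1^1$ with $p$ an NS cusp. If a proper representation has an NS node $\alpha$ with $\kappa(\rho(\alpha))\ne0$, then its series does not converge absolutely. Such representations exist for every $N\ge2$.
\end{proposition}

\begin{proof}
Choose $\delta$ with $\alpha\delta\alpha^{-1}\delta^{-1}=P$, and put $w=-\kappa(\rho(\alpha))/4$. The curves $\delta\alpha^n$ have $t=(-1)^ncn+O(1)$ for some $c\in\Lambda_0$, which is invertible by properness. By Lemma~\ref{lem:w} they have $\kappa=(t-2)w$. In terms of their eigenvalues $a_n$, the summands are
\[
\frac1{1+a_n^2}-w\,\frac{a_n-a_n^{-1}}{(a_n+a_n^{-1})^2}=-\frac{(-1)^nw}{cn}+O(n^{-2}).
\]
Their norms are not summable.

For existence, multiply $T_\eta$ by a conjugate of $T_\zeta$ under $\SL_2(\C)$ to obtain an element with $\kappa=\eta\zeta\ne0$. Left multiplication by $\SL_2(\Lambda_0)$ preserves $\kappa$ and produces any block of determinant $1-\kappa$. So there is $A\in G$ with this $\kappa$, with $t(A)=-2$, and with $A_{21}=-4+2\kappa$. Let $\rho(P)$ be the NS normal form. By \eqref{eq:lambda}, the element $B=A^{-1}\rho(P)$ also has $t(B)=-2$.

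The bodies of $A_0$ and $B_0$ are parabolic and do not have eigenvalue $1$. Hence the odd entries of $A$, and those of $B$, can be conjugated away degree by degree, and both elements are NS cusps. Choose $\rho(\delta)$ conjugating $A^{-1}$ to $B$, and put $\rho(\alpha)=A$. We may multiply $\rho(\delta)$ by the complex one-parameter unipotent group commuting with $A$. For a parameter of large imaginary part, the body lies in the Maskit slice \cite{KS}. It is then faithful and geometrically finite, and $\alpha$ is its only parabolic curve. Thus $\rho$ is admissible and proper.
\end{proof}

\begin{remark}
For the once-punctured torus, Theorem~\ref{thm:main} says that \eqref{eq:main} holds whenever its terms tend to zero. A recent computer-assisted proof of Bowditch's conjecture \cite{BC}, which is not used above, identifies the bodies that occur without nodes as the quasi-Fuchsian ones. On other surfaces, part (1) allows separating nodes, but part (3) does not, and we make no claim that properness is necessary in that case.
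\end{remark}

\begin{thebibliography}{99}

\bibitem{AMS1} H.~Akiyoshi, H.~Miyachi and M.~Sakuma, \emph{A refinement of McShane's identity for quasifuchsian punctured torus groups}, Contemp. Math. \textbf{355} (2004).

\bibitem{AMS2} H.~Akiyoshi, H.~Miyachi and M.~Sakuma, \emph{Variations of McShane's identity for punctured surface groups}, London Math. Soc. Lecture Note Ser. \textbf{329} (2006).

\bibitem{BS} J.~Birman and C.~Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology \textbf{24} (1985).

\bibitem{Bow} B.~Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. \textbf{77} (1998).

\bibitem{BC} \emph{Bowditch's conjecture for the once-punctured torus}, preprint, arXiv:2612.26701.

\bibitem{Bus} P.~Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

\bibitem{GS} S.~Gupta and W.~Su, \emph{Dominating surface-group representations into $\PSL_2(\C)$ in the relative representation variety}, arXiv:2003.13572.

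\bibitem{HPZ} Y.~Huang, R.~C.~Penner and A.~M.~Zeitlin, \emph{Super McShane identity}, J. Differential Geom. \textbf{125} (2023), 509--551; arXiv:1907.09978.

\bibitem{KS} L.~Keen and C.~Series, \emph{Pleating coordinates for the Maskit embedding of the Teichm\"uller space of punctured tori}, Topology \textbf{32} (1993).

\bibitem{LX} J.~Lee and B.~Xu, \emph{Bowditch's Q-conditions and Minsky's primitive stability}, arXiv:1812.04237.

\bibitem{Mthesis} G.~McShane, \emph{A remarkable identity for lengths of curves}, thesis, University of Warwick, 1991.

\bibitem{McS} G.~McShane, \emph{Simple geodesics and a series constant over Teichm\"uller space}, Invent. Math. \textbf{132} (1998).

\bibitem{Mir} M.~Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007).

\bibitem{Nor} P.~Norbury, \emph{Spin structures and measures on the moduli space of curves}, arXiv:2608.25237.

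\bibitem{PZ} R.~C.~Penner and A.~M.~Zeitlin, \emph{Decorated super-Teichm\"uller space}, J. Differential Geom. \textbf{111} (2019).

\bibitem{Sch} S.~Schlich, \emph{Simple-stable and Bowditch representations of the four-punctured sphere group in Gromov-hyperbolic spaces}, arXiv:2503.21859.

\bibitem{Ser} C.~Series, \emph{Primitive stability and Bowditch's BQ-condition are equivalent}, arXiv:1901.01396.

\bibitem{SW} D.~Stanford and E.~Witten, \emph{JT gravity and the ensembles of random matrix theory}, Adv. Theor. Math. Phys. \textbf{24} (2020).

\bibitem{TWZ1} S.~P.~Tan, Y.~L.~Wong and Y.~Zhang, \emph{Necessary and sufficient conditions for McShane's identity and variations}, Geom. Dedicata \textbf{119} (2006).

\bibitem{TWZ2} S.~P.~Tan, Y.~L.~Wong and Y.~Zhang, \emph{The $\SL(2,\C)$ character variety of a one-holed torus}, Electron. Res. Announc. Amer. Math. Soc. \textbf{11} (2005), 103--110.

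\bibitem{Th} W.~Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
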